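\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Backward iteration with bounded steps]{A short proof of the
convergence and conjugation theorems for backward-iteration sequences
in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Poggi-Corradini proved that a backward-iteration sequence with bounded
hyperbolic steps, for an analytic self-map of the disk, converges
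either to a boundary repelling fixed point along a non-tangential
direction, or tangentially to a parabolic Denjoy-Wolff point. In the
second case he showed that the iterates, normalized along the
sequence, converge to a conjugation with a translation. We give one
short proof of all these statements, using only classical facts.
Convergence holds because backward-iteration sequences satisfy the
Blaschke condition. The remaining assertions follow from the existence
of a single limit, which we obtain by comparing steps of order one and
two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\phi$ is an analytic self-map of the unit disk $\D$,
other than the identity or an elliptic automorphism, and $\phi^{n}$ is
its $n$-th iterate. A point $\zeta\in\partial\D$ is a boundary fixed
point if $\phi$ has non-tangential limit $\zeta$ there. Its
{\sf multiplier} $\phi'(\zeta)\in(0,\infty]$ is the non-tangential
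limit of $(\zeta-\phi(z))/(\zeta-z)$. By the Denjoy-Wolff Theorem,
exactly one point $\tau_{\phi}\in\overline{\D}$ is either an interior
fixed point or a boundary fixed point with multiplier at most $1$. It
attracts all forward orbits, and it determines the type of $\phi$:

\noindent{\bf Elliptic.} $\tau_{\phi}\in\D$.

\noindent{\bf Hyperbolic.} $\tau_{\phi}\in\partial\D$ and
$\phi'(\tau_{\phi})<1$.

\noindent{\bf Parabolic.} $\tau_{\phi}\in\partial\D$ and
$\phi'(\tau_{\phi})=1$.

We write $d$ for the pseudo-hyperbolic distance. It equals
$|z-w|/|1-\overline{w}z|$ in $\D$, and $|z-w|/|z-\overline{w}|$ in the
upper half-plane $\Hh$. By Schwarz-Pick, an analytic self-map does not
increase $d$, and if it preserves the distance between two distinct
points then it is an automorphism. In particular, only the identity
fixes two points.

\subsection{Fixed points on the boundary}\label{ssec:fixed}

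A boundary fixed point with multiplier in $(1,\infty)$ is called a
boundary repelling fixed point (BRFP). Thus every boundary fixed point
other than $\tau_{\phi}$ with finite multiplier is a BRFP. For
$\zeta\in\partial\D$, let
\[
C_{\zeta}(w)=i\,\frac{\zeta+w}{\zeta-w},
\]
which maps $\D$ onto $\Hh$ and $\zeta$ to $\infty$. If
$W=C_{\zeta}(w)$, then
\begin{equation}\label{eq:cayley}
1-\overline{\zeta}w=\frac{2i}{W+i}
\qquad\mbox{and}\qquad
1-|w|^{2}=\frac{4\ima W}{|W+i|^{2}}.
\end{equation}
We need the following classical result; see Chapter 4 of \cite{sh}, or
\cite{ab}.

\begin{theorem}[Julia and Carath\'eodory]\label{thm:jc}
Let $\zeta\in\partial\D$.
\begin{enumerate}
\item[(a)] Suppose that $p_{n}\in\D$, $p_{n}\to\zeta$,
$\phi(p_{n})\to\zeta$, and
\[
L=\liminf_{n\to\infty}\frac{1-|\phi(p_{n})|}{1-|p_{n}|}<\infty.
\]
Then $\zeta$ is a boundary fixed point and $0<\phi'(\zeta)\leq L$.
\item[(b)] If $\zeta$ is a boundary fixed point with finite multiplier
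$A$, then $\Phi=C_{\zeta}\circ\phi\circ C_{\zeta}^{-1}$ satisfies
$\ima\Phi(z)\geq A^{-1}\ima z$ on $\Hh$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of sequences with bounded steps}\label{ssec:bisbs}

\begin{definition}
A backward-iteration sequence for $\phi$ is a sequence
$\{w_{n}\}_{n=0}^{\infty}\subset\D$, not identically equal to
$\tau_{\phi}$, with $\phi(w_{n+1})=w_{n}$ for all $n$. Its steps
$d(w_{n},w_{n+1})$ increase to a limit $a$, by Schwarz-Pick, and $a>0$
because the sequence is not constant. If $a<1$ we speak of a
backward-iteration sequence with bounded steps (BISBS), and we put
\[
b_{0}=\frac{2a}{\sqrt{1-a^{2}}}.
\]
\end{definition}

The following is Theorem 1.6 of \cite{pc} (we use the numbering of the
arXiv version). We have added the finite length in (1) and the formula
in (3), since the proof gives them at no cost.

\begin{theorem}[Poggi-Corradini]\label{thm:converges}
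Let $\{w_{n}\}$ be a BISBS for $\phi$.
\begin{enumerate}
\item We have $\sum|w_{n+1}-w_{n}|<\infty$, and $w_{n}$ converges to a
boundary fixed point $\zeta$ with finite multiplier
$A\leq(1+a)/(1-a)$.
\item Either $\zeta$ is a BRFP, or $\zeta=\tau_{\phi}$ and $\phi$ is
parabolic.
\item In the first case,
$\Arg(1-\overline{\zeta}w_{n})=\arg(\zeta-w_{n})-\arg\zeta$ converges
to an angle $\theta_{0}\in(-\pi/2,\pi/2)$, and
$\cos\theta_{0}=(A-1)/(b_{0}\sqrt{A})$.
\item In the second case, $w_{n}$ approaches $\zeta$ tangentially.
\end{enumerate}
\end{theorem}

The proof of (1) in \cite{pc} depends on a theorem of Cowen and
Pommerenke \cite{cp} about the set of all BRFPs. The proof of (3)
depends on the conjugation at a BRFP built in \cite{finn}, and on its
semi-conformality and univalence near the fixed point. Related results
were found independently by Bracci \cite{br}. Later, Ostapyuk
\cite{os} and Abate and Raissy \cite{ar} proved convergence in several
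variables, for hyperbolic and strongly elliptic maps, by summing steps
that decay geometrically. Such decay can fail for parabolic maps.
Arosio, Fiacchi, Guerini and Karlsson \cite{afgk} covered all three
types in Gromov hyperbolic spaces, by means of the shadowing lemma and
a theory of stable dilations. Their theorem gives an approach region
in place of the angle in (3).

We also obtain (1) by summing the steps, but the estimate that we use,
Lemma \ref{lem:blaschke}, holds for all three types. Parts (2), (3)
and (4) are then read off from one limit formula. Theorem
\ref{thm:converges} is proved in Section \ref{sec:convergence}.

\subsection{The parabolic conjugation}\label{ssec:parabolic}

The second alternative in Theorem \ref{thm:converges} is best
described in $\Hh$. The next two statements are Theorems 1.11 and 1.12
and Corollary 1.13 of \cite{pc}.

\begin{theorem}[Poggi-Corradini]\label{thm:conj}
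Let $\Phi$ be an analytic self-map of $\Hh$ with $\Phi(z)/z\to1$ as
$z\to\infty$ non-tangentially. Let $W_{n}=x_{n}+iy_{n}$ be a BISBS for
$\Phi$ that tends to $\infty$, and put $M_{n}(z)=x_{n}+y_{n}z$. Then
$\Arg W_{n}$ tends to $0$ or to $\pi$. Setting $b=b_{0}$ or $b=-b_{0}$
accordingly, we have
\[
\frac{y_{n+1}}{y_{n}}\longrightarrow1
\qquad\mbox{and}\qquad
\frac{x_{n+1}-x_{n}}{y_{n}}\longrightarrow b.
\]
Moreover, $\Phi^{n}\circ M_{n}$ converges locally uniformly to an
analytic self-map $\psi$ of $\Hh$ with $\psi(z-b)=\Phi(\psi(z))$.
\end{theorem}

\begin{corollary}\label{cor:conj}
In the situation of Theorem \ref{thm:conj}:
\begin{enumerate}
\item $\psi(i+nb)=W_{n}$ and $\psi'(i+nb)/y_{n}\to1$;
\item $\psi(z)\to\infty$ as $z\to\infty$ non-tangentially;
\item $\Phi'(W_{n})\to1$.
\end{enumerate}
\end{corollary}

The normalization by $M_{n}$ is modeled on Pommerenke's for forward
orbits \cite{pom}. General conjugations along backward orbits have
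since been constructed by Arosio \cite{aro}, and Abate and Short
\cite[Theorem J]{as} show that $\Phi^{n}\circ\gamma_{n}$ converges for
suitable automorphisms $\gamma_{n}$. The substance of Theorem
\ref{thm:conj} is that the explicit maps $M_{n}$ will do, and that
$y_{n+1}/y_{n}\to1$ even when $y_{n}\to0$.

In \cite{pc} this is shown in three stages. Derivative estimates give
$M_{n}^{-1}\circ\Phi\circ M_{n+1}\to\id$. Conjugations are then built
along subsequences. Finally, they are used to compute the limiting
steps $\lim_{n}d(W_{n},W_{n+k})$ of every order $k$, whose behavior as
$k\to\infty$ determines the limit of $y_{n+1}/y_{n}$. We keep this
plan in part, but in Proposition \ref{prop:limit} the first stage is a
direct consequence of Julia's inequality, the second is not needed,
and in the third the orders $k=1,2$ suffice. The argument does not use
parabolicity, which is why it also finishes the proof of Theorem
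\ref{thm:converges}. Monotone steps have likewise been used to control
the direction of forward orbits; see \cite{bp}. Theorem \ref{thm:conj}
and Corollary \ref{cor:conj} are proved in Section \ref{sec:parabolic}.

\section{Convergence and direction of approach}\label{sec:convergence}

The first lemma does not require bounded steps.

\begin{lemma}\label{lem:blaschke}
Every backward-iteration sequence satisfies $\sum(1-|w_{n}|)<\infty$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_{\phi}$, and define $g:\D\to\D$ by
\[
g(z)=\frac{z-\tau}{1-\overline{\tau}z}\quad\mbox{if }|\tau|<1,
\qquad
g(z)=e^{iC_{\tau}(z)}\quad\mbox{if }|\tau|=1.
\]
Then $|g\circ\phi|\leq|g|$, by Schwarz-Pick in the first case and by
Theorem \ref{thm:jc} (b) in the second. So $g\circ\phi=hg$ with $h$
analytic and $|h|\leq1$ on $\D$. After discarding finitely many terms
we may assume that $g(w_{0})\neq0$.

Suppose that $|h(0)|<1$. By Schwarz-Pick,
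$|h(z)|\leq(|h(0)|+|z|)/(1+|h(0)||z|)$, and so
$1-|h(z)|\geq c(1-|z|)$ with $c=(1-|h(0)|)/2>0$. Since
$g(w_{n-1})=h(w_{n})g(w_{n})$, for every $N$ we get
\[
0<|g(w_{0})|\leq\prod_{n=1}^{N}|h(w_{n})|
\leq\exp\Big(-c\sum_{n=1}^{N}(1-|w_{n}|)\Big),
\]
as required.

Otherwise $|h|\equiv1$, that is, $|g\circ\phi|=|g|$. For $|\tau|<1$
this would make $\phi$ an automorphism fixing $\tau$, which is
excluded. For $|\tau|=1$ it says that
$C_{\tau}\circ\phi\circ C_{\tau}^{-1}$ preserves imaginary parts, so
this map is a non-zero real translation. Then $1-|w_{n}|=O(n^{-2})$ by
(\ref{eq:cayley}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converges} (1)]
If $d(z,w)\leq a$, then
$|z-w|\leq a|1-\overline{w}z|\leq a(1-|w|^{2}+|z-w|)$. Hence
\[
|w_{n}-w_{n+1}|\leq\frac{2a}{1-a}\,(1-|w_{n+1}|).
\]
By Lemma \ref{lem:blaschke}, $\sum|w_{n}-w_{n+1}|<\infty$ and $w_{n}$
converges to a point $\zeta\in\partial\D$. The same inequality gives
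$1-|w_{n}|\leq\frac{1+a}{1-a}(1-|w_{n+1}|)$, so Theorem \ref{thm:jc}
(a) applies with $p_{n}=w_{n+1}$.
\end{proof}

We now move $\zeta$ to infinity. Put
$\Phi=C_{\zeta}\circ\phi\circ C_{\zeta}^{-1}$,
$W_{n}=C_{\zeta}(w_{n})=x_{n}+iy_{n}$ and $M_{n}(z)=x_{n}+y_{n}z$. Let
\[
T_{n}=M_{n}^{-1}\circ M_{n+1},\qquad
G_{n}=M_{n}^{-1}\circ\Phi\circ M_{n+1},\qquad
v_{n}=M_{n}^{-1}(W_{n+1}).
\]
Explicitly,
\begin{equation}\label{eq:vn}
v_{n}-i=\frac{W_{n+1}-W_{n}}{y_{n}},\qquad
\ima v_{n}=\frac{y_{n+1}}{y_{n}},\qquad
T_{n}(z)=v_{n}+(z-i)\ima v_{n}.
\end{equation}
Below, convergence of maps is locally uniform. We use the fact that
self-maps of $\Hh$ with a common value at $i$ form a normal family,
whose limits are again self-maps. It is also convenient to measure
distances in $\Hh$ by
\[
s(z,w)=\frac{|z-w|}{\sqrt{\ima z\,\ima w}}
=\frac{2\,d(z,w)}{\sqrt{1-d(z,w)^{2}}},
\]
which is an increasing function of $d$.

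\begin{proposition}\label{prop:limit}
We have $G_{n}\to\id$, and $v_{n}$ converges to a point $v\in\Hh$ with
$s(i,v)=b_{0}$.
\end{proposition}

\begin{proof}
Since $s(i,v_{n})=s(W_{n},W_{n+1})\to b_{0}$, the $v_{n}$ lie in a
compact subset of $\Hh$, and their cluster points lie on the circle
$s(i,\cdot)=b_{0}$. By the definitions and Theorem \ref{thm:jc} (b),
\[
G_{n}(i)=i,\qquad G_{n}(v_{n+1})=v_{n},\qquad
\ima G_{n}(z)\geq\frac{\ima v_{n}}{A}\,\ima z.
\]
Let $G$ be a subsequential limit of the $G_{n}$. It fixes $i$ and
sends some point of that circle to a point of the same circle, so it
is an automorphism. Also $\ima G(z)\geq c\ima z$ for some $c>0$, so
$G$ fixes $\infty$. Thus $G=\id$. This shows that $G_{n}\to\id$, and
therefore
\begin{equation}\label{eq:slow}
v_{n}-v_{n+1}=G_{n}(v_{n+1})-v_{n+1}\longrightarrow0.
\end{equation}

By Schwarz-Pick, the second-order steps
$s(W_{n},W_{n+2})=s(i,T_{n}(v_{n+1}))$ increase to a limit
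$t\leq\infty$. Suppose that $v_{n}\to v$ along a subsequence, and let
$\alpha=\ima v$. By (\ref{eq:vn}) and (\ref{eq:slow}), along this
subsequence $T_{n}(v_{n+1})$ tends to $i+(1+\alpha)(v-i)$, a point
with imaginary part $\alpha^{2}$. Hence
\[
b_{0}=\frac{|v-i|}{\sqrt{\alpha}}
\qquad\mbox{and}\qquad
t=\frac{(1+\alpha)|v-i|}{\alpha}
=b_{0}\Big(\sqrt{\alpha}+\frac{1}{\sqrt{\alpha}}\Big).
\]
The second equation allows at most two values of $\alpha$, and for
each of them the first allows at most two points $v$. So the bounded
sequence $v_{n}$ has finitely many cluster points. By (\ref{eq:slow})
it has only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converges} (2), (3) and (4)]
Let $\alpha=\ima v$ and $Y_{n}=y_{0}+\dots+y_{n-1}$. By (\ref{eq:vn}),
\[
W_{n}=W_{0}+\sum_{k=0}^{n-1}y_{k}(v_{k}-i).
\]
As $W_{n}\to\infty$ and the $v_{k}$ are bounded, $Y_{n}\to\infty$.
Weighted means of a convergent sequence, with positive weights of
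infinite sum, converge to its limit. Therefore
\begin{equation}\label{eq:mean}
\frac{W_{n}}{Y_{n}}\longrightarrow v-i\neq0.
\end{equation}
Taking imaginary parts gives $y_{n}/Y_{n}\to\alpha-1$. Thus
$\alpha\geq1$ and $Y_{n+1}/Y_{n}\to\alpha$, and by (\ref{eq:mean})
also $W_{n+1}/W_{n}\to\alpha$. So, by (\ref{eq:cayley}),
\[
\frac{1-|w_{n}|^{2}}{1-|w_{n+1}|^{2}}
=\frac{y_{n}}{y_{n+1}}\left|\frac{W_{n+1}+i}{W_{n}+i}\right|^{2}
\longrightarrow\alpha.
\]
Part (a) of Theorem \ref{thm:jc} now gives $A\leq\alpha$, while part
(b) gives $y_{n+1}/y_{n}\leq A$. We conclude that
\begin{equation}\label{eq:mult}
A=\ima v\geq1.
\end{equation}
If $A>1$, then $\zeta$ is a BRFP. If $A=1$, then $\zeta=\tau_{\phi}$
and $\phi$ is parabolic. This is (2).

Finally, (\ref{eq:cayley}) and (\ref{eq:mean}) yield
\[
\Arg(1-\overline{\zeta}w_{n})=\frac{\pi}{2}-\Arg(W_{n}+i)
\longrightarrow\frac{\pi}{2}-\Arg(v-i)=:\theta_{0},
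\]
where $|\theta_{0}|\leq\pi/2$ and
$\cos\theta_{0}=(A-1)/|v-i|=(A-1)/(b_{0}\sqrt{A})$. So
$|\theta_{0}|<\pi/2$ when $A>1$, which is (3), and
$\theta_{0}=\pm\pi/2$ when $A=1$, which is (4).
\end{proof}

\section{Conjugation in the parabolic case}\label{sec:parabolic}

The hypotheses of Theorem \ref{thm:conj} put us in the setting of
Section \ref{sec:convergence}, with
$\phi=C_{1}^{-1}\circ\Phi\circ C_{1}$, $\zeta=1$ and $A=1$. We keep
the notation introduced there. The passage from a subsequence to the
full sequence by means of the maps $H_{n}$ below is Poggi-Corradini's
argument \cite{finn,pc}.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
By (\ref{eq:mult}) and Proposition \ref{prop:limit}, $v=i+b$ with
$b=\pm b_{0}$. By (\ref{eq:mean}), $\Arg W_{n}$ tends to $0$ if $b>0$
and to $\pi$ if $b<0$. The two limits in the statement are the
imaginary and real parts of $v_{n}\to v$. By (\ref{eq:vn}), $T_{n}$
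converges to $T(z)=z+b$.

The maps $\psi_{n}=\Phi^{n}\circ M_{n}$ send $i$ to $W_{0}$, so they
have a subsequential limit $\psi:\Hh\to\Hh$. Passing to the limit in
the identities
\begin{gather*}
\psi_{n}\circ G_{n}=\psi_{n+1}=\Phi\circ\psi_{n}\circ T_{n},\\
\psi_{n}\big(T_{n}\circ\dots\circ T_{n+k-1}(i)\big)
=\Phi^{n}(W_{n+k})=W_{k},
\end{gather*}
we obtain
\begin{equation}\label{eq:psi}
\psi=\Phi\circ\psi\circ T
\qquad\mbox{and}\qquad
\psi(i+kb)=W_{k}\quad(k\geq0).
\end{equation}
The first of these is the functional equation.

Now let $H_{n}(z)=M_{n}^{-1}(\psi(z+nb))$. By (\ref{eq:psi}),
$H_{n}(i)=i$ and $H_{n}(v)=v_{n}\to v$. Every subsequential limit of
the $H_{n}$ thus fixes two points, and so $H_{n}\to\id$. Again by
(\ref{eq:psi}), $\psi_{n}\circ H_{n}=\Phi^{n}\circ\psi\circ
T^{n}=\psi$. Hence
\[
d(\psi_{n}(z),\psi(z))\leq d(z,H_{n}(z))\longrightarrow0
\]
locally uniformly, that is, the whole sequence $\psi_{n}$ converges to
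$\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Parts (1) and (3) follow from (\ref{eq:psi}), from
$y_{n+1}/y_{n}\to1$, and from
\[
\frac{\psi'(i+nb)}{y_{n}}=H_{n}'(i)\longrightarrow1,\qquad
\frac{y_{n+1}}{y_{n}}\,\Phi'(W_{n+1})=G_{n}'(i)\longrightarrow1.
\]
For $z$ on the segment $[i,i+b]$ we have
$\psi(z+nb)=W_{n}+y_{n}(H_{n}(z)-i)$, and $y_{n}\leq y_{0}$ by Theorem
\ref{thm:jc} (b). So $\psi\to\infty$ along the half-line
$\{i+rb:r\geq0\}$. By Lindel\"of's Theorem (see \cite{ab}), a bounded
analytic function with a limit along a curve ending at a boundary
point has the same non-tangential limit at that point. Applied to
$1/(\psi+i)$, this gives (2).
\end{proof}

\section{Two examples}\label{sec:examples}

\noindent{\bf Unbounded steps.} Let $\phi(z)=z^{2}$,
$\omega=e^{2\pi i/3}$ and $0<r<1$. Then
$w_{n}=r^{2^{-n}}\omega^{2^{n}}$ is a backward-iteration sequence. It
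satisfies the Blaschke condition, but it clusters at both $\omega$ and
$\omega^{2}$. So bounded steps are needed to pass from Lemma
\ref{lem:blaschke} to convergence.

\medskip

\noindent{\bf Heights tending to zero.} The parabolic map
$\Phi(z)=\sqrt{z^{2}-1}$ of $\Hh$, with the BISBS $W_{n}=\sqrt{n+i}$,
is taken from \cite{pc}. Both $y_{n}$ and $W_{n+1}-W_{n}$ are
asymptotic to $1/(2\sqrt{n})$, so $v=i+1$ and $b=1$. Since
$M_{n}(z)^{2}-n\to z$, the conjugation is $\psi(z)=\sqrt{z}$. In the
disk, $1-|w_{n}|$ is comparable to $n^{-3/2}$ by (\ref{eq:cayley}).
Thus the series in Lemma \ref{lem:blaschke} converges here although
its terms do not decay geometrically.

\begin{thebibliography}{99}

\bibitem{ab} M. Abate, \emph{Holomorphic Dynamics on Hyperbolic
Riemann Surfaces}, De Gruyter, Berlin, 2023.

\bibitem{ar} M. Abate and J. Raissy, \emph{Backward iteration in
strongly convex domains}, Adv. Math. {\bf 228} (2011), 2837--2854;
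errata corrige, arXiv:1104.5370.

\bibitem{as} M. Abate and I. Short, \emph{Iterated function systems of
holomorphic maps}, arXiv:2504.21124.

\bibitem{aro} L. Arosio, \emph{Canonical models for the forward and
backward iteration of holomorphic maps}, J. Geom. Anal. {\bf 27}
(2017), 1178--1210.

\bibitem{afgk} L. Arosio, M. Fiacchi, L. Guerini and A. Karlsson,
\emph{Backward dynamics of non-expanding maps in Gromov hyperbolic
metric spaces}, Adv. Math. {\bf 439} (2024), 109484.

\bibitem{br} F. Bracci, \emph{Fixed points of commuting holomorphic
mappings other than the Wolff point}, Trans. Amer. Math. Soc.
{\bf 355} (2003), 2569--2584.

\bibitem{bp} F. Bracci and P. Poggi-Corradini, \emph{On Valiron's
theorem}, arXiv:math/0310440.

\bibitem{cp} C. C. Cowen and Ch. Pommerenke, \emph{Inequalities for
the angular derivative of an analytic function in the unit disk},
J. London Math. Soc. (2) {\bf 26} (1982), 271--289.

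\bibitem{os} O. Ostapyuk, \emph{Backward iteration in the unit ball},
Illinois J. Math. {\bf 55} (2011), 1569--1602.

\bibitem{finn} P. Poggi-Corradini, \emph{Canonical conjugations at
fixed points other than the Denjoy-Wolff point}, Ann. Acad. Sci. Fenn.
Math. {\bf 25} (2000), 487--499.

\bibitem{pc} P. Poggi-Corradini, \emph{Backward-iteration sequences
with bounded hyperbolic steps for analytic self-maps of the disk},
Rev. Mat. Iberoamericana {\bf 19} (2003), 943--970;
arXiv:math/0308060.

\bibitem{pom} Ch. Pommerenke, \emph{On the iteration of analytic
functions in a halfplane, I}, J. London Math. Soc. (2) {\bf 19}
(1979), 439--447.

\bibitem{sh} J. H. Shapiro, \emph{Composition Operators and Classical
Function Theory}, Springer, New York, 1993.

\end{thebibliography}

\end{document}
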